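\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\M}[1]{\overline{\mathrm{M}}_{0,#1}}
\newcommand{\Mg}[1]{\overline{\mathcal{M}}_{#1}}

\begin{document}

\title{Nef and very ample $S_n$-invariant divisors on $\overline{\mathrm{M}}_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

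\begin{abstract}
We reduce the $S_n$-invariant F-conjecture to the boundary strata indexed by sum-free partitions of $n$. This proves the conjecture in every characteristic for all even $n\le 92$, and recovers the known range $n\le 80$. For all these $n$, we show that if an integral $S_n$-invariant divisor $D$ is positive on the F-curves, then $2D$ is very ample over $\spec\ZZ$, and $D$ itself is very ample in characteristic $0$ or $p>n-3$. Very ampleness of $2D$ was known for $n\le 16$. We also determine the nef cones of $\Mg{g}$ for even $g\le 92$, of $\Mg{g,1}$ for $g\le 63$, and of $\Mg{g,2}$ for $g\le 48$, in characteristic different from two.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth projective toric variety, the degrees of a divisor on finitely many curves decide whether it is nef, base-point-free, or very ample. We study to what extent the $S_n$-invariant divisors on $\M{n}$, the moduli space of stable $n$-pointed rational curves, behave in the same way. The test curves are now the one-dimensional boundary strata, or \emph{F-curves}. Throughout, $n\ge 4$.

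\begin{definition}
A divisor on $\M{n}$ is \emph{F-nef} (resp.\ \emph{F-ample}) if its degree on each F-curve is nonnegative (resp.\ positive).
\end{definition}

The \emph{F-conjecture} predicts that F-nef divisors are nef. The \emph{$S_n$-invariant F-conjecture} makes this prediction for $S_n$-invariant divisors only. The former holds for $n\le 7$ by Keel and McKernan (\cite{KM13}) and for $n=8$ by Fedorchuk and Mellit (\cite{FM25}). Alexeev has disproved it for large $n$ in every characteristic (\cite{Ale26a, Ale26b}). By \cite[Theorem 1.1]{FM25}, the invariant conjecture then fails for some $n$ as well, so the problem is to find the range in which it holds.

Gibney proved the invariant conjecture for $n\le 24$ in characteristic $0$ (\cite{Gib09}). Moon and Swinarski (\cite{MS16}) proved that over $\spec\ZZ$ an integral $S_n$-invariant F-nef divisor $D$ is semi-ample for $n\le 19$, and that $2D$ is base-point-free for $n\le 16$. They deduced that $2D$ is very ample if $D$ is ample and $n\le 16$. The range for nefness was later raised to $n\le 35$ (\cite{Fed20}), to $n\le 44$ (\cite{FM25}), and recently by Fedorchuk to $n\le 80$ (\cite{Fed26}, as reported in \cite[\S 1.1]{Ale26a}). We know of no later extension of the range for base-point-freeness or very ampleness.

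\subsection{Results}

\begin{theorem}\label{thm:main}
Suppose that $n\le 80$, or that $n$ is even and $n\le 92$. Let $D$ be an integral $S_n$-invariant divisor on $\M{n}$.
\begin{enumerate}
\item If $D$ is F-nef, then $D$ is nef over every algebraically closed field.
\item If $D$ is F-ample, then $2D$ is very ample over $\spec\ZZ$.
\item If $D$ is F-ample, then $D$ is very ample over every algebraically closed field of characteristic $0$ or $p>n-3$.
\end{enumerate}
\end{theorem}

Part (1) is new for $n=82,84,\dots,92$. On the interior of the F-nef cone, part (2) extends the range of \cite{MS16} from $n\le 16$, and part (3) lowers the multiple to the best possible one. We do not prove semi-ampleness on the boundary of the cone.

Parts (2) and (3) follow from part (1) and a statement valid for all $n$, without any symmetry. Let $B$ be the total boundary divisor and let $\kappa=K_{\M{n}}+B$.

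\begin{theorem}\label{thm:va}
Let $N$ be an integral divisor on $\M{n}$.
\begin{enumerate}
\item If $N$ is nef over every algebraically closed field, then $2\kappa+N$ is very ample over $\spec\ZZ$.
\item Over an algebraically closed field of characteristic $0$ or $p>n-3$, if $N$ is nef, then $\kappa+N$ is very ample.
\end{enumerate}
\end{theorem}

Very ampleness of $\kappa$ itself is due to Keel and Tevelev (\cite{KT09}). Our method for nefness also applies when only some of the marked points are permuted.

\begin{theorem}\label{thm:reduction}
Suppose that the F-conjecture holds for $\M{k}$ over an algebraically closed field $\kk$. If $0\le r\le k-5$ and $g<(k+1-r)^2$, then every $S_g$-invariant F-nef divisor on $\M{g+r}$ is nef over $\kk$.
\end{theorem}

In characteristic different from two, every F-nef divisor on $\Mg{g,r}$ is nef provided that every $S_g$-invariant F-nef divisor on $\M{g+r}$ is nef (\cite[Theorem 0.3]{GKM02}). So Theorem \ref{thm:main} and the case $k=8$ of Theorem \ref{thm:reduction} have the following consequence.

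\begin{corollary}\label{cor:Mg}
Over an algebraically closed field of characteristic different from two, the nef cone equals the F-nef cone for the following spaces:
\begin{enumerate}
\item $\Mg{g}$ with $g\le 80$, or with $g$ even and $g\le 92$;
\item $\Mg{g,1}$ with $g\le 63$;
\item $\Mg{g,2}$ with $g\le 48$;
\item $\Mg{g,3}$ with $g\le 35$.
\end{enumerate}
\end{corollary}

The previous bounds in (1), (2) and (3) were $80$, $53$ and $36$ (\cite{Fed26}).

\subsection{Idea of the proof}

The restriction of an invariant divisor to a factor of a boundary stratum is determined by a partition of $n$. Fedorchuk observed that two equal parts can be merged at the cost of an effective boundary divisor. We show that three parts $(a,b,a+b)$ can likewise be replaced by the average of $(2a,2b,0)$ and $(0,0,2a+2b)$. The error term is pulled back from $\M{3}$, and hence vanishes. Only sum-free partitions remain, and in the range of Theorem \ref{thm:main} these have at most eight parts.

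For very ampleness, we show that the divisor stays base-point-free after subtracting the class of any cross-ratio. A cross-ratio has three fibers in the boundary, so subtracting it uses only a third of each of them. This leaves room to apply vanishing theorems.

\subsection{Structure of the paper}

Section \ref{sec:functions} describes divisors by set functions. Section \ref{sec:reduction} gives the reduction to sum-free partitions, and Section \ref{sec:numerical} proves the results on nefness. Section \ref{sec:bpf} proves the results on very ampleness. Section \ref{sec:comparison} discusses related work and the cases that remain open.

\section{Divisors and set functions}\label{sec:functions}

This section collects standard facts, in the language of \cite{Fed14, FM25}. Until Section \ref{sec:bpf} we work over an algebraically closed field and with $\QQ$-divisor classes. We write $[n]=\{1,\dots,n\}$.

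Let $V$ be a finite set with $|V|\ge 3$. The boundary divisors of $\M{V}$ are
\[
B_J=B_{J^c}\cong \M{J\sqcup\{*\}}\times\M{J^c\sqcup\{*\}},\qquad J\subset V,\quad |J|,|J^c|\ge 2.
\]
They generate the Picard group, which is independent of the field. A divisor class is determined by its degrees on F-curves, and $\mathrm{Pic}(B_J)$ is the direct sum of the Picard groups of the two factors (\cite{Kee92}).

The class of an F-curve depends only on a partition $V=J_1\sqcup\dots\sqcup J_4$ into nonempty sets. The forgetful map to $\M{V'}$ sends this curve isomorphically onto an F-curve if every $J_i$ meets $V'$, and contracts it otherwise.

By a \emph{set function} on $V$ we mean a $\QQ$-valued function $\beta$ on the subsets of $V$ with $\beta(\emptyset)=0$ and $\beta(J)=\beta(J^c)$. It defines the class
\[
[\beta]=\sum\beta(J)B_J-\sum_{i\in V}\beta(\{i\})\psi_i,
\]
where each boundary divisor occurs once. The degree of $[\beta]$ on an F-curve is (\cite[\S 2]{FM25})
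\begin{equation}\label{eqn:degree}
\beta\langle J_1,J_2,J_3,J_4\rangle:=\sum_{i=2}^4\beta(J_1\cup J_i)-\sum_{i=1}^4\beta(J_i).
\end{equation}
This expression is symmetric in the $J_i$. We use it also when some $J_i$ is empty, and then it is zero.

Fix an F-nef divisor $D$ on $\M{n}$ which is invariant under the group $S_g$ of permutations of $[g]\subset[n]$. By averaging, we can write $D=[b]$ for an $S_g$-invariant set function $b$. Then $b\langle A_1,\dots,A_4\rangle\ge 0$ for every decomposition of $[n]$ into four disjoint, possibly empty sets.

\begin{definition}
For a map $u:[n]\to V$, let $b_u(J)=b(u^{-1}(J))$, and let $D_u=[b_u]$, a divisor on $\M{V}$.
\end{definition}

\begin{lemma}\label{lem:Du}
Let $u:[n]\to V$ be a map, with $|V|\ge 4$.
\begin{enumerate}
\item $D_u$ is F-nef.
\item If $v\notin u([n])$, then $D_u$ is the pull-back of the divisor on $\M{V\setminus\{v\}}$ defined by the same map.
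\item The restriction of $D_u$ to $B_J$ is the sum of the pull-backs of $D_{u'}$ and $D_{u''}$ from the two factors. Here $u'$ and $u''$ are obtained from $u$ by collapsing $J^c$ and $J$, respectively, to the point $*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree of $D_u$ on an F-curve is $b\langle u^{-1}(J_1),\dots,u^{-1}(J_4)\rangle$, which proves (1). By the same formula, the two divisors in (2) have equal degrees on all F-curves, and those in (3) have equal degrees on all F-curves of each factor.
\end{proof}

\section{Sum-free reduction}\label{sec:reduction}

Here we show that nefness of $D$ needs to be tested on only a few of the divisors $D_u$. A fiber of $u$ is called \emph{free} if it is contained in $[g]$.

\begin{definition}
A list of positive integers is \emph{sum-free} if its terms are distinct and no term is the sum of two different terms. A map $u:[n]\to V$ is \emph{sum-free} if it is surjective and the sizes of its free fibers form a sum-free list.
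\end{definition}

Note that one term may be twice another; for instance $1,2,4$ is sum-free.

Suppose that $u$ is surjective but not sum-free, and put $a_i=|u^{-1}(i)|$. Then there is a set $T\subset V$ of two or three points with free fibers, and there are signs $s_i=\pm1$, such that $\sum_{i\in T}s_ia_i=0$. Let $U=u^{-1}(T)$. Choose maps $u^+,u^-:[n]\to V$ which agree with $u$ outside $U$, send $U$ to $T$, and satisfy
\[
|(u^{\pm})^{-1}(i)|=(1\pm s_i)a_i\qquad(i\in T).
\]
Both signs occur among the $s_i$, so neither $u^+$ nor $u^-$ is surjective.

For $|T|=2$, the next lemma is a form of Fedorchuk's ascent of effectivity (\cite{Fed20}, \cite[\S 5]{FM25}).

\begin{lemma}\label{lem:move}
The class $2D_u-D_{u^+}-D_{u^-}$ is a nonnegative linear combination of boundary divisors.
\end{lemma}

\begin{proof}
The class is $[\beta]$, where $\beta=2b_u-b_{u^+}-b_{u^-}$. If $J\cap T$ is $\emptyset$ or $T$, then $\beta(J)=0$.

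Suppose that $J\cap T=\{i\}$. Put $A=u^{-1}(J\setminus\{i\})$, which is disjoint from $U$. Since $|U|\ge 2a_i$, there are disjoint subsets $P,P'\subset U$ of size $a_i$. The function $b$ is invariant under permutations of $U$, so
\begin{align*}
\beta(J)&=b(A\cup P)+b(A\cup P')-b(A)-b(A\cup P\cup P'),\\
\beta(\{i\})&=b(P)+b(P')-b(P\cup P').
\end{align*}
Subtracting, we obtain
\begin{equation}\label{eqn:key}
\beta(J)-\beta(\{i\})=b\langle A,P,P',(A\cup P\cup P')^c\rangle\ge 0.
\end{equation}

Because $|T|\le 3$, there is a unique set function $\gamma_0$ on $T$ with $\gamma_0(\{i\})=\beta(\{i\})$ for all $i\in T$. (If $|T|=2$, the two prescribed values agree, as the two fibers have the same size.) Define a set function on $V$ by $\gamma(J)=\gamma_0(J\cap T)$. In any partition of $V$ into four parts, some part misses $T$. Hence $[\gamma]=0$ by \eqref{eqn:degree}.

The function $\beta-\gamma$ vanishes on all singletons. For any $J\subset V$, one of $J$ and $J^c$ meets $T$ in at most one point, so $\beta-\gamma\ge0$ by \eqref{eqn:key}. Thus $[\beta]=[\beta-\gamma]$ has the required form.
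\end{proof}

\begin{proposition}\label{prop:sumfree}
If $D_u$ is nef for every sum-free map $u$, then $D$ is nef.
\end{proposition}

\begin{proof}
We prove that $D_u$ is nef for every map $u:[n]\to V$, by induction on $|V|$. The identity map then gives the result.

The case $|V|=3$ is trivial. If $u$ is not surjective, we apply Lemma \ref{lem:Du} (2). If $u$ is sum-free, we apply the hypothesis.

In the remaining case, let $C\subset\M{V}$ be an irreducible curve. If $C$ lies in a boundary divisor, then $D_u\cdot C\ge 0$ by Lemma \ref{lem:Du} (3) and induction. Otherwise, Lemma \ref{lem:move} gives
\[
2D_u\cdot C\ge D_{u^+}\cdot C+D_{u^-}\cdot C.
\]
The right side is nonnegative because $u^+$ and $u^-$ are not surjective.
\end{proof}

\section{Numerical results}\label{sec:numerical}

We now bound the total of a sum-free list $a_1<\dots<a_m$ from below. Put $\Sigma=\sum a_i$ and $\epsilon_i=a_i-(2i-1)$, so that $\Sigma=m^2+\sum\epsilon_i$. We use repeatedly that $a_j-a_i\ne a_h$ for $h<i<j$. In particular, with $e=a_1$,
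\begin{equation}\label{eqn:window}
a_{i+e}\ge a_i+2e,\quad\text{that is,}\quad \epsilon_{i+e}\ge\epsilon_i\qquad(i\ge 2).
\end{equation}
Indeed, among any $e+1$ out of $2e$ consecutive integers, two differ by $e$.

\begin{lemma}\label{lem:square}
If $m\ge 6$, then $\Sigma\ge m^2$.
\end{lemma}

\begin{proof}
Suppose that $e\ge3$. Then $\epsilon_1>0$. By \eqref{eqn:window}, the sequence $\epsilon_2,\epsilon_3,\dots$ is bounded below by the periodic repetition of $e-2,e-3,\dots,0,-1$. All partial sums of the latter are nonnegative.

Suppose that $e=2$. If $a_3\ge5$, then all $\epsilon_i\ge0$. Otherwise the list begins with $2,3,4$, so $a_4\ge8$ and $a_5\ge9$. Then $\epsilon_3=-1$ is the only negative term, and $\epsilon_1=1$.

Suppose that $e=1$. If $a_2\ge3$, then all $\epsilon_i\ge0$. If $a_2=2$, then $a_3\ge4$ and all later gaps are at least $3$. Hence $\epsilon_i\ge i-4$ for $i\ge3$, and $\sum\epsilon_i\ge-1-1+0+1+2>0$.
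\end{proof}

\begin{lemma}\label{lem:94}
If $m=9$ and some $a_i$ is even, then $\Sigma\ge94$.
\end{lemma}

\begin{proof}
We write $a\succeq a'$ for termwise inequality of lists.

\emph{Case $a_1\ge5$.} If $a_1\ge7$, then $\Sigma\ge7+\dots+15=99$. For $a_1=6$ and $a_1=5$, \eqref{eqn:window} gives $a\succeq(6,7,\dots,12,19,20)$ and $a\succeq(5,6,\dots,10,16,17,18)$. The totals are $102$ and $96$.

\emph{Case $a_1=4$.} By \eqref{eqn:window}, $\Sigma\ge36+2(a_2+\dots+a_5)$. The only sum-free beginning with $a_2+\dots+a_5\le28$ is $4,5,6,7,8$. It forces $a_6\ge16$, and so $\Sigma\ge100$.

\emph{Case $a_1=3$.} By \eqref{eqn:window}, $\Sigma\ge45+3a_2+3a_3+2a_4$. This is at least $94$ except for the four beginnings below. For each of them, we bound $a_5$ by sum-freeness, and the later terms by monotonicity and \eqref{eqn:window}.
\[
\begin{array}{c|c|c}
a_1,\dots,a_4&\text{lower bounds for }a_5,\dots,a_9&\text{total}\\ \hline
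3,4,5,6&12,13,14,18,19&94\\
3,4,5,10&11,12,16,17,18&96\\
3,4,6,8&13,14,15,19,20&102\\
3,5,6,7&14,15,16,20,21&107
\end{array}
\]

\emph{Case $a_1=2$.} By \eqref{eqn:window}, $\Sigma\ge50+4(a_2+a_3)$, so we may assume $a_2\in\{3,4\}$. For $i\ge3$, the difference $a_{i+2}-a_i$ cannot be $4$. This is clear if $a_2=4$, and if $a_2=3$ it would require a gap equal to $2$ or $3$. So these differences are at least $5$, and
\[
\Sigma\ge47+a_2+4a_3+3a_4.
\]
This is at least $95$ if $a_3\ge6$. It is also at least $95$ for the beginning $2,4,5$, where $a_4\ge8$.

The remaining beginning is $2,3,4$. Then $a_4\ge8$, and each later gap is $1$ or at least $5$. Two consecutive gaps cannot both be $1$. Hence $a\succeq(2,3,4,8,9,14,15,20,21)$, with total $96$.

\emph{Case $a_1=1$.} Now $-1\le\epsilon_2\le\epsilon_3\le\dots\le\epsilon_9$, and we need $\sum\epsilon_i\ge13$. Let $a_j$ be the first even term.

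Suppose that $j\ge4$. The sets $\{a_i\}_{i<j}$ and $\{a_j-a_i\}_{i<j}$ consist of positive odd numbers less than $a_j$, and their only possible common element is $a_j/2$. Thus $a_j/2\ge2j-3$, that is, $\epsilon_j\ge2j-5$. The earlier $\epsilon_i$ are nonnegative, so $\sum\epsilon_i\ge(2j-5)(10-j)\ge13$.

Suppose that $j\le3$. If $a_3\ge7$, then $\sum\epsilon_i\ge-1+7\cdot2=13$. Three beginnings remain.
\begin{itemize}
\item For $1,2$, we have $a\succeq(1,2,4,7,10,13,16,19,22)$, with total $94$.
\item For $1,4,6$, we have $a_{i+2}-a_i\ge5$ for $i\ge3$. Hence $a\succeq(1,4,6,8,11,13,16,18,21)$, with total $98$.
\item For $1,3,6$, each gap $a_{i+1}-a_i$ with $i\ge4$ is $2$ or at least $4$, and three consecutive such gaps cannot all be $2$. Hence $a\succeq(1,3,6,8,10,12,16,18,20)$, with total $94$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Let $u:[g+r]\to V$ be sum-free. At most $r$ of its fibers are not free. If $|V|\ge k+1$, Lemma \ref{lem:square} gives $g\ge(k+1-r)^2$, a contradiction. So $|V|\le k$.

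The pull-back of $D_u$ by a forgetful map $\M{k}\to\M{V}$ is F-nef, hence nef. This map is surjective, so $D_u$ is nef, and Proposition \ref{prop:sumfree} applies.
\end{proof}

Our only computer-assisted input is the following theorem.

\begin{theorem}[{\cite[Theorem 1.3]{FM25}}]\label{thm:FM}
In every characteristic, all F-nef divisors on $\M{8}$ are nef.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Take $g=n$, and let $u:[n]\to V$ be sum-free. Its fiber sizes add up to $n\le92$, so $|V|\le9$ by Lemma \ref{lem:square}. If $|V|=9$, then all nine sizes are odd by Lemma \ref{lem:94}. Then $n$ is odd and at least $81$, contrary to the assumption. Thus $|V|\le8$, and $D_u$ is nef by Theorem \ref{thm:FM}. Now apply Proposition \ref{prop:sumfree}.
\end{proof}

\section{Base-point-freeness}\label{sec:bpf}

In this section $n\ge4$ is arbitrary. We write $X$ for $\M{n}$ over an algebraically closed field $\kk$, and we put $K=K_X$ and $d=n-3$. The divisor $\kappa=K+B$ has degree one on every F-curve (\cite{KM13}). Hence its restriction to $B_I$ is the sum of the classes $\kappa$ of the two factors.

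For $3\le j\le n$, let $\rho_j:X\to\M{j}$ remember the first $j$ marked points. For a four-element set $Q\subset[n]$, let $c_Q:X\to\M{Q}\cong\PP^1$ be the cross-ratio, and let $\chi_Q=c_Q^*\cO(1)$. The fiber of $c_Q$ over the boundary point $ii'|ll'$ is the reduced sum of the $B_I$ with $i,i'\in I$ and $l,l'\notin I$ (\cite{Kee92}). Let $\partial_Q$ be the sum of the three boundary fibers. Then $\partial_Q\le B$ and $\partial_Q\sim3\chi_Q$.

\begin{lemma}\label{lem:cross}
\begin{enumerate}
\item Any linear combination of all the $\chi_Q$ with positive coefficients is ample.
\item If $L-\chi_Q$ is base-point-free for every $Q$, then $L$ is very ample. This holds over $\kk$ and over $\spec\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall why every length two subscheme $\xi\subset X$ is embedded by some $c_Q$. Take the least $j$ such that $\rho_j$ embeds $\xi$. Then $\rho_j(\xi)$ lies in a fiber $C$ of $\M{j}\to\M{j-1}$, which is a stable $(j-1)$-pointed curve. The retractions of $C$ onto its components jointly embed $C$. Each retraction is the cross-ratio of the $j$-th point with three marked points having distinct images on that component. This proves the claim, and (1) follows.

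For (2), choose $Q$ such that $c_Q$ embeds $\xi$, and a section $s$ of $L-\chi_Q$ which vanishes nowhere on $\xi$. Then $s\cdot c_Q^*\rH^0(\cO(1))$ surjects onto $\rH^0(L|_\xi)$.

Over $\spec\ZZ$, we can take $s$ to be a $\kk$-linear combination of sections defined over $\ZZ$. So the proper morphism given by $L$ is a closed immersion on every geometric fiber, and therefore it is a closed immersion.
\end{proof}

In particular, $H:=\sum_Q\partial_Q$ is an ample effective divisor with support $B$.

We need the Kawamata--Viehweg vanishing theorem and Hara's version of it in positive characteristic.

\begin{theorem}[{\cite[Theorem 9.1.18]{Laz04}, \cite[Corollary 3.8]{Har98}}]\label{thm:KV}
Let $Y$ be smooth and projective over $\kk$, and let $E$ be a simple normal crossing divisor on $Y$. Suppose that $\operatorname{char}\kk=0$, or that $\operatorname{char}\kk>\dim Y$ and $(Y,E)$ lifts to $W_2(\kk)$. Let $\Theta$ be a $\QQ$-divisor supported on $E$ with coefficients in $[0,1)$. If $L$ is an integral divisor and $L-K_Y-\Theta$ is ample, then $\rH^i(Y,L)=0$ for $i>0$.
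\end{theorem}

\begin{proposition}\label{prop:bpf0}
Suppose that $\operatorname{char}\kk$ is $0$ or greater than $n-3$. For every integral nef divisor $N$ and every $Q$, the divisor $L=\kappa+N-\chi_Q$ is base-point-free.
\end{proposition}

\begin{proof}
We use induction on $n$. The statement implies that $\kappa+N$ is base-point-free too. Below, $\epsilon>0$ is a small rational number.

\emph{Boundary points.} Fix a boundary divisor $B_I$. The restriction of $N$ to $B_I$ is a sum of nef divisors from the two factors. The restriction of $\chi_Q$ is either zero or a cross-ratio class on one factor. By induction, $L|_{B_I}$ is base-point-free. It is therefore enough to show that $\rH^1(X,L-B_I)=0$.

Let $H_I$ be the sum of all those boundary fibers, of all cross-ratios, which do not contain $B_I$. It is ample by Lemma \ref{lem:cross} (1). It also contains every boundary divisor $B_J\ne B_I$. Indeed, after replacing $J$ by $J^c$ if necessary, $J$ contains some $i\in I$ and some $i'\notin I$. For distinct $l,l'\notin J$, the fiber over $ii'|ll'$ contains $B_J$ but not $B_I$.

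Let $P_1,P_2$ be two boundary fibers of $c_Q$ which do not contain $B_I$, and put
\[
\Theta=B-B_I-\tfrac12(P_1+P_2)-\epsilon H_I.
\]
Its coefficients lie in $[0,1)$, and $(L-B_I)-K-\Theta\sim_\QQ N+\epsilon H_I$ is ample. The pair $(X,B)$ is defined over $\ZZ$, so Theorem \ref{thm:KV} gives the vanishing.

\emph{Interior points.} Let $x\in \mathrm{M}_{0,n}$ and put $Y_j=\rho_j^{-1}(\rho_j(x))$, so that
\[
X=Y_3\supset Y_4\supset\dots\supset Y_n=\{x\}.
\]
Each open stratum of $X$ lying over $\mathrm{M}_{0,j}$ is a product of spaces $\mathrm{M}_{0,m}$. On it, $\rho_j$ is a projection followed by a forgetful map, and hence is smooth. So $Y_j$ is smooth, $B|_{Y_j}$ is a reduced simple normal crossing divisor, and $K_{Y_j}=K|_{Y_j}$. In positive characteristic, a lift of $\rho_j(x)$ to $W_2(\kk)$ gives a lift of this pair.

For $j<n$, let $Q'=\{1,2,3,j+1\}$. Then $Y_{j+1}$ is a fiber of $c_{Q'}|_{Y_j}$. The divisor
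\[
\Theta=B-\tfrac13\partial_Q-\tfrac13\partial_{Q'}-\epsilon H
\]
has coefficients in $(0,1)$, and $(L-\chi_{Q'})-K-\Theta\sim_\QQ N+\epsilon H$ is ample. Theorem \ref{thm:KV}, applied on $Y_j$, gives $\rH^1(Y_j,L|_{Y_j}-Y_{j+1})=0$.

Hence every restriction map $\rH^0(Y_j,L)\to\rH^0(Y_{j+1},L)$ is surjective. Composing them, we find a section of $L$ which does not vanish at $x$.
\end{proof}

Over $\spec\ZZ$ we cut down to a point by a different set of divisors. For $4\le j\le n$ let $G_j=\rho_j^*\psi_j$. For $J\subset\{4,\dots,n\}$ let $G_J=\sum_{j\in J}G_j$. Each $G_j$ is base-point-free (\cite{Kap93}). The decomposition of $\kappa$ in the next lemma comes from \cite{KT09}.

\begin{lemma}\label{lem:ci}
We have $\kappa\sim G_4+\dots+G_n$. For each closed point $x\in X$, there are divisors $E_j\in|G_j|$ such that $Z=E_4\cap\dots\cap E_n$ is finite and contains $x$.
\end{lemma}

\begin{proof}
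On an F-curve, $G_j$ has degree one if $j$ is the least integer for which $[j]$ meets all four parts. Otherwise it has degree zero. This proves the first assertion.

Let $Z_3=\M{3}$. Suppose that $Z_{j-1}\subset\M{j-1}$ is finite and contains $\rho_{j-1}(x)$. Its preimage in $\M{j}$ is supported on finitely many stable pointed curves. On each of them, $\psi_j$ restricts to the log canonical class, which is ample. So a general member of $|\psi_j|$ through $\rho_j(x)$ meets this preimage in a finite scheme $Z_j$. Let $E_j$ be the pull-back of that member to $X$. Then $Z=Z_n$.
\end{proof}

Theorem \ref{thm:KV} is now replaced by two theorems of Bhatt. A superscript $+$ denotes the integral closure in an algebraic closure of the function field.

\begin{theorem}[{\cite{Bha20}; see also \cite[\S\S 2--3]{BMP23}}]\label{thm:Bhatt}
Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$.
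\begin{enumerate}
\item If $R$ is an excellent regular local ring of mixed characteristic $(0,p)$, then $R^+/p$ is faithfully flat over $R/p$.
\item Let $\mathcal Y$ be integral, projective and flat of relative dimension $d$ over $W$, and let $A$ be an ample line bundle on $\mathcal Y$. Then
\[
\rH^i(\mathcal Y^+,A^{-1}\otimes\cO_{\mathcal Y^+}/p)=0\qquad\text{for }i<d.
\]
\end{enumerate}
\end{theorem}

The next proof adapts the method of Keeler (\cite{Kel08}), and its mixed characteristic form in \cite{HLS21}, to the divisors $G_j$.

\begin{proposition}\label{prop:bpfZ}
Let $N$ be an integral divisor which is nef over every algebraically closed field. Then for every $Q$, the divisor $L=2\kappa+N-\chi_Q$ is base-point-free over $\spec\ZZ$.
\end{proposition}

\begin{proof}
A nonempty base locus would contain a point with finite residue field. So let $\kk=\overline{\mathbb F}_p$, let $\cX$ be $\M{n}$ over $W=W(\kk)$, and let $x$ be a closed point of its special fiber $X$. Choose $Z\ni x$ as in Lemma \ref{lem:ci}. By flat base change, it suffices to prove that
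\begin{equation}\label{eqn:restriction}
\rH^0(\cX,L)\longrightarrow\rH^0(Z,L|_Z)
\end{equation}
is surjective. We write $K$ also for the relative canonical class of $\cX$.

The divisor $\Theta=B-\frac13\partial_Q-\epsilon H$ has coefficients in $(0,1)$ for small rational $\epsilon>0$. For every $J\subset\{4,\dots,n\}$, the class
\[
L-K-\Theta-G_J\sim_\QQ(\kappa-G_J)+N+\epsilon H
\]
is ample on $X$, and hence on $\cX$.

Let $\nu:\cX^+\to\cX$ be the natural map. Local equations of the boundary divisors have roots of all orders on $\cX^+$. So $\nu^*\Theta$ is an effective Cartier divisor, defined already on a finite normal cover of $\cX$. Put
\[
\cG=\nu_*\cO_{\cX^+}(\nu^*\Theta)\supset\cO_\cX,\qquad\overline\cG=\cG/p\cG.
\]
Theorem \ref{thm:Bhatt} (2), applied to that cover, gives
\begin{equation}\label{eqn:vanishing}
\rH^i(X,\overline\cG(K-L+G_J))=0\qquad\text{for all }i<d\text{ and all }J.
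\end{equation}

\emph{Step 1: $\overline\cG$ is flat over $\cO_X$, and $\cO_Z\to\overline\cG\otimes\cO_Z$ is injective.}
Let $R$ be the local ring of $\cX$ at a closed point. It has regular parameters $p,t_1,\dots,t_d$ such that $\Theta=\sum\theta_i\operatorname{div}(t_i)$ with $0\le\theta_i<1$. The inclusion $\cO_\cX\to\cG$ is identified with the $R$-linear map $R\to R^+$ sending $1$ to $t^\theta=\prod t_i^{\theta_i}$. Flatness follows from Theorem \ref{thm:Bhatt} (1).

Let $q$ be a common denominator of the $\theta_i$. The ring $R'=R[t_1^{1/q},\dots,t_d^{1/q}]$ is regular and local. It is a free $R$-module, and $t^\theta$ belongs to a basis. So our map is a split injection $R\to R'$ followed by the inclusion $R'\to R^+$, which is faithfully flat modulo $p$. It therefore stays injective modulo any ideal of $R$ containing $p$.

\emph{Step 2: the Koszul complex.}
The divisors $E_j$ give an exact sequence
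\[
0\to C^0\to\dots\to C^d\to\mathcal Q\to0,\qquad C^i=\bigoplus_{|J|=i}\cO_X(K-L+G_J),
\]
where $\mathcal Q=\mathcal Ext^d(L|_Z,\omega_X)$ is a line bundle on $Z$. Let
\[
\delta:\rH^0(\mathcal Q)\to\rH^d(X,K-L)
\]
be the iterated connecting map. Up to sign, it is Serre dual to the restriction map $\rH^0(X,L)\to\rH^0(Z,L|_Z)$.

By Step 1, the sequence stays exact after tensoring with $\overline\cG$. By \eqref{eqn:vanishing}, the iterated connecting map of the new sequence is injective. Also $\mathcal Q\to\mathcal Q\otimes\overline\cG$ is injective, again by Step 1. So the composition
\begin{equation}\label{eqn:injective}
\rH^0(\mathcal Q)\xrightarrow{\ \delta\ }\rH^d(X,K-L)\longrightarrow\rH^d(X,\overline\cG(K-L))
\end{equation}
is injective.

\emph{Step 3: duality over $W$.}
Let $\Lambda=\rH^d(\cX,K-L)$, a finitely generated $W$-module. Then
\[
\Lambda/p\Lambda=\rH^d(X,K-L),\qquad\mathrm{Hom}_W(\Lambda,W)=\rH^0(\cX,L).
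\]
Suppose that $\lambda\in\rH^0(\mathcal Q)=\rH^0(Z,L|_Z)^\vee$ annihilates the image of \eqref{eqn:restriction}. Then any lift of $\delta(\lambda)$ to $\Lambda$ is sent into $pW$ by every homomorphism $\Lambda\to W$. Hence $\delta(\lambda)$ is the reduction of a torsion element $\eta\in\Lambda$.

By \eqref{eqn:vanishing} with $i=d-1$ and $J=\emptyset$, the module $\rH^d(\cX,\cG(K-L))$ has no $p$-torsion. So $\eta$ maps to zero in it. Thus $\lambda$ lies in the kernel of \eqref{eqn:injective}, and $\lambda=0$. This proves that \eqref{eqn:restriction} is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:va}]
Combine Lemma \ref{lem:cross} (2) with Proposition \ref{prop:bpfZ} for part (1), and with Proposition \ref{prop:bpf0} for part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2) and (3)]
As in \cite{MS16}, consider $N=D-\kappa$. Since $D$ is integral and F-ample, it has degree at least one on every F-curve. So $N$ is $S_n$-invariant and F-nef, and by part (1) it is nef over every algebraically closed field. Apply Theorem \ref{thm:va} to $2D=2\kappa+2N$ and to $D=\kappa+N$.
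\end{proof}

\begin{remark}
The last proof uses only that $D-\kappa$ is nef. So the same two conclusions hold for all integral F-ample divisors on $\M{n}$ with $n\le8$. They also hold for the $S_g$-invariant ones on $\M{g+r}$ when $r\le3$ and $g<(9-r)^2$.
\end{remark}

\section{Comparison to other results}\label{sec:comparison}

The \emph{strong F-conjecture} asks that every F-nef divisor be a nonnegative combination of boundary divisors. Assuming it for at most $k$ points, \cite[Theorem 1.4]{FM25} gives the $S_n$-invariant F-conjecture for $n<(k+1)(k+2)/2$. For $k\ge5$, Theorem \ref{thm:reduction} gives $n<(k+1)^2$ and assumes only the F-conjecture. The weaker hypothesis matters, because the strong form fails for $k\ge12$ (\cite{Pix11}).

For $k=8$ this bound coincides with the bound $n\le80$ of \cite{Fed26}. We rely on the account of that work in \cite{Ale26a} and have not compared the proofs, so its method may overlap with Section \ref{sec:reduction}. We claim no novelty for nefness in the range $n\le80$.

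\begin{remark}
For odd $n$ with $81\le n\le93$, Proposition \ref{prop:sumfree} and Section \ref{sec:numerical} reduce the conjecture to the partitions of $n$ into nine distinct odd parts. For $n=81$ the only one is $1+3+\dots+17$. We have not settled these cases. Our arguments also leave open the semi-ampleness of invariant nef divisors which are not ample, for $n\ge20$.
\end{remark}

The partition $1+3+\dots+17$ has many relations with four terms. The following example shows where the proof of Lemma \ref{lem:move} breaks down for such relations.

\begin{example}
Let $n=81$. For $\emptyset\ne I\subsetneq[n]$, put $b(I)=-3$ if $\min(|I|,|I^c|)$ is odd, and $b(I)=-4$ otherwise. By \eqref{eqn:degree}, $D=[b]$ is F-nef.

Consider the relation $1+3+5=9$, so that $|T|=4$. For $J\subset T$, let $t=|\sum_{i\in J}s_ia_i|$. The argument for \eqref{eqn:key} now leads to the function $\gamma_0(J)=2b([t])-b([2t])$. It equals $-2$ on singletons and $-4$ on pairs. So $[\gamma_0]$ has degree $-4$ on $\M{T}\cong\PP^1$, and the error term $[\gamma]$ is neither zero nor effective.
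\end{example}

\begin{thebibliography}{BMP{$^+$}23}

\bibitem[Ale26a]{Ale26a}
Valery Alexeev. The F-conjecture is false. arXiv:2612.44920, 2026.

\bibitem[Ale26b]{Ale26b}
Valery Alexeev. Counterexamples to the F-conjecture in positive characteristic. arXiv:2612.44928, 2026.

\bibitem[Bha20]{Bha20}
Bhargav Bhatt. Cohen--Macaulayness of absolute integral closures. arXiv:2008.08070, 2020.

\bibitem[BMP{$^+$}23]{BMP23}
Bhargav Bhatt, Linquan Ma, Zsolt Patakfalvi, Karl Schwede, Kevin Tucker, Joe Waldron, and Jakub Witaszek. Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 138:69--227, 2023.

\bibitem[Fed14]{Fed14}
Maksym Fedorchuk. Semiampleness criteria for divisors on $\overline M_{0,n}$. arXiv:1407.7839, 2014.

\bibitem[Fed20]{Fed20}
Maksym Fedorchuk. Symmetric F-conjecture for $g\le35$. arXiv:2007.13457, 2020.

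\bibitem[Fed26]{Fed26}
Maksym Fedorchuk. Work of 2026, cited under this label in \cite[\S 1.1]{Ale26a}.

\bibitem[FM25]{FM25}
Maksym Fedorchuk and Anton Mellit. Symmetric and non-symmetric F-conjectures are equivalent. arXiv:2507.12434, 2025.

\bibitem[Gib09]{Gib09}
Angela Gibney. Numerical criteria for divisors on $\overline M_g$ to be ample. {\em Compos. Math.}, 145(5):1227--1248, 2009.

\bibitem[GKM02]{GKM02}
Angela Gibney, Sean Keel, and Ian Morrison. Towards the ample cone of $\overline M_{g,n}$. {\em J. Amer. Math. Soc.}, 15(2):273--294, 2002.

\bibitem[Har98]{Har98}
Nobuo Hara. A characterization of rational singularities in terms of injectivity of Frobenius maps. {\em Amer. J. Math.}, 120(5):981--996, 1998.

\bibitem[HLS21]{HLS21}
Christopher Hacon, Alicia Lamarche, and Karl Schwede. Global generation of test ideals in mixed characteristic and applications. arXiv:2106.14329, 2021.

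\bibitem[Kap93]{Kap93}
M.~M. Kapranov. Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$. {\em J. Algebraic Geom.}, 2(2):239--262, 1993.

\bibitem[Kee92]{Kee92}
Sean Keel. Intersection theory of moduli space of stable $n$-pointed curves of genus zero. {\em Trans. Amer. Math. Soc.}, 330(2):545--574, 1992.

\bibitem[Kel08]{Kel08}
Dennis Keeler. Fujita's conjecture and Frobenius amplitude. {\em Amer. J. Math.}, 130(5):1327--1336, 2008.

\bibitem[KM13]{KM13}
Sean Keel and James McKernan. Contractible extremal rays on $\overline M_{0,n}$. In {\em Handbook of moduli, Vol. II}, pages 115--130. Int. Press, 2013.

\bibitem[KT09]{KT09}
Sean Keel and Jenia Tevelev. Equations for $\overline M_{0,n}$. {\em Internat. J. Math.}, 20(9):1159--1184, 2009.

\bibitem[Laz04]{Laz04}
Robert Lazarsfeld. {\em Positivity in algebraic geometry II}. Springer, 2004.

\bibitem[MS16]{MS16}
Han-Bom Moon and David Swinarski. On the $S_n$-invariant F-conjecture. arXiv:1606.02232, 2016.

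\bibitem[Pix11]{Pix11}
Aaron Pixton. A non-boundary nef divisor on $\overline M_{0,12}$. arXiv:1112.5512, 2011.

\end{thebibliography}

\end{document}
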